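# A short proof of White's isoperimetric theorem for mean-convex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that a compact mean-convex manifold satisfies a linear isoperimetric inequality for hypersurfaces exactly when it contains no closed minimal hypersurface. His proof rests on the regularity theory of mean-convex mean curvature flow. We prove the full theorem, in all dimensions, from textbook results. The main step is a single minimization with a penalty that turns out to vanish near the boundary of the minimizer.

## 1. Introduction

**Theorem 1** (White [W1, Theorem 2.1 and Remark 2.2]). *Let $N$ be a compact, connected, mean-convex Riemannian $(n+1)$-manifold with smooth nonempty boundary, where $1\le n\le 6$. The following are equivalent.*

*(a) $N$ contains no smooth, closed, embedded minimal hypersurface.*

*(b) There is an increasing function $\Phi$ with $\Phi(0)=0$ such that $|M|\le\Phi(|\partial M|)$ for every smooth compact minimal hypersurface $M$ in $N$.*

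*(c) There is $c<\infty$ such that $|M|\le c\,\big(|\partial M|+\int_M|H|\big)$ for every smooth compact hypersurface $M$ in $N$.*

*(d) There is $c<\infty$ such that $|V|\le c\,|\delta V|$ for every $n$-varifold $V$ in $N$.*

*If these fail and no component of $\partial N$ is minimal, then the interior of $N$ contains a smooth, stable, two-sided closed minimal hypersurface that is embedded or is the double cover of an embedded one.*

*The same holds for $n\ge7$ if hypersurfaces are allowed singular sets of Hausdorff dimension at most $n-7$.*

### Earlier proofs

If (d) fails, weak compactness gives a nonzero stationary varifold in $N$. Call its support $S$. The whole difficulty is to pass from $S$, which has no known regularity, to a smooth minimal hypersurface.

White flows $\partial N$ by level-set mean curvature flow. The Solomon–White strong maximum principle [SW] and the avoidance principle for weak flows show that the flow never reaches $S$. He then quotes the description of the long-time limit in [W2, §11], which comes at the end of his regularity theory for mean-convex flows.

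In [W1, Remark 2.6] he sketches another route: minimize $|\partial U|-\eta|U|$ among open sets $U\supset S$, and let $\eta\to0$. He notes that "some work is required" to keep the boundaries away from $S$. That work is not supplied, and the regularity of the limit is not discussed.

In related work, Gromov [G] constructs mean-convex Morse functions on manifolds without minimal hypersurfaces. He shrinks a sequence of bubbles in small steps, then splices and smooths their distance functions.

### What is new

We remove both the flow and the obstacle problem. We minimize
$$P(E)-\int_E h,$$
where $P$ is perimeter and $h\ge\eta>0$ is smooth. The function $h$ is huge very near $S$ and equals $\eta$ elsewhere.

Since $h$ is huge near $S$, the minimizer contains $S$ in its interior. Since $h\ge\eta$ everywhere, a comparison at one closest point gives $\operatorname{dist}(S,\partial E)\ge\eta/\kappa$, where $\operatorname{Ric}\ge-\kappa$. *This bound does not depend on the width of the region where $h\neq\eta$.* If that region is thin enough, $\partial E$ misses it. Then $\partial E$ is stable and has constant mean curvature $\eta$, and we let $\eta\to0$.

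One explicit collar of $\partial N$ serves as the outer barrier and also replaces the Solomon–White theorem.

For a reader who accepts Schoen–Simon compactness, the proof is Sections 3–5. So that no difficulty is left in a citation, Section 6 proves the required compactness statement too.

### Credit

Constant mean curvature approximations are White's suggestion. Replacing an obstacle by a large weight appears in [G, §1.4]. Lemma 2 is the usual weak maximum principle (see [W4]). Lemma 3 is classical distance comparison with Calabi's support trick; see [D, GLMM] for related varifold statements. Section 6 adapts Bellettini's tilt iteration [B] and the slicing argument of Schoen and Simon [SS]. The contribution here is Proposition 5 and the complete proof built around it.

## 2. Conventions and quoted results

Regard $N$ as a domain in a closed connected Riemannian manifold $N^*$, and fix $\kappa>0$ with $\operatorname{Ric}\ge-\kappa$. Perimeter is measured in $N^*$.

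A hypersurface with unit normal $\nu$ has second fundamental form $A=\nabla\nu$ and mean curvature $H=\operatorname{tr}A$. Boundaries carry the outward normal, so mean convexity means $H\ge0$ on $\partial N$. We write $H_f=\operatorname{div}(\nabla f/|\nabla f|)$ for the mean curvature of the level sets of $f$. A two-sided hypersurface $\Sigma$ is *stable* if
$$\int_\Sigma\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)\varphi^2\le\int_\Sigma|\nabla\varphi|^2\qquad\text{for all }\varphi\in \operatorname{Lip}_c(\Sigma).\tag{1}$$

An $n$-varifold in $N$ is a finite measure $V$ on the pairs $(x,T)$, where $x\in N$ and $T\subset T_xN^*$ is an $n$-plane. Its mass is $|V|$. For smooth vector fields $X$ on $N^*$, put
$$\delta V(X)=\int\operatorname{div}_TX\,dV,\qquad |\delta V|=\sup_{|X|\le1}\delta V(X).$$
The varifold is *stationary* if $\delta V=0$.

By the first variation formula, the varifold of a compact hypersurface $M$ satisfies
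$$|\delta V|\le|\partial M|+\int_M|H|.\tag{2}$$
As is implicit in [W1], singular hypersurfaces are understood to satisfy that formula across their singular sets.

We quote the classical regularity theory of minimizing boundaries ([Ma, Part III], [Si, §37]; see [Mo] for Riemannian manifolds). Minimizing cones always have their vertex on their boundary.

**(R)** Let $h$ be smooth, and let $E$ minimize $P(E)-\int_Eh$ under compactly supported changes in an open set. In that open set, the following hold.

- After a change on a null set, $E$ is open and $\partial E$ is the support of its perimeter measure.
- Off a closed singular set of dimension at most $n-7$, empty if $n\le6$, the set $E$ is a smooth domain with $H=h$.
- At each boundary point, blow-ups of $E$ subconverge, together with their boundary varifolds, to a perimeter-minimizing cone. The point is regular if the cone is a half-space.

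Moreover, a minimizing cone containing a half-space is a half-space, and the minimizing cones that are not half-spaces form a compact set.

Section 6 also uses interior elliptic estimates, the classical strong maximum principle, and the monotonicity formula and compactness theorem for integral varifolds [Si]. Its only other inputs are these three results.

**(MS)** (Michael–Simon; [Si, §18].) For compactly supported Lipschitz $v\ge0$ on a hypersurface of $\mathbb R^{n+1}$, $n\ge 2$,
$$\|v\|_{L^{n/(n-1)}}\le C_n\int\big(|\nabla v|+|H|v\big).$$

**(S)** (Simons [S].) For $2\le m\le6$, a closed embedded minimal hypersurface of $\mathbb S^m$ whose cone is stable is an equator.

**(A)** (Almgren's stratification; [W3].) The *spine* of a stationary cone is the subspace of translations that preserve it. For a stationary integral varifold, the points of the support where every tangent cone has spine of dimension at most $d$ form a set of Hausdorff dimension at most $d$.

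## 3. The support of a stationary varifold

In Sections 3 and 4, $S\subset N$ is the support of a nonzero stationary $n$-varifold $V$, and no component of $\partial N$ is minimal.

**Lemma 2.** *Let $f$ be smooth near $p\in S$, with $\nabla f(p)\ne0$. If $f|_S$ has a local maximum at $p$, then $H_f(p)\le0$.*

*Proof.* Suppose $H_f(p)>0$. Let $s$ be the signed distance to the level set of $f$ through $p$, increasing with $f$. Put
$$u=s+\lambda s^2-\operatorname{dist}(\cdot,p)^4 .$$
The eigenvalues of $\nabla^2u(p)$ are $2\lambda$ and the principal curvatures of the level set. Fix $\lambda$ so that $2\lambda$ is the largest. Then $\operatorname{tr}_T\nabla^2u(p)\ge H_f(p)>0$ for every $n$-plane $T$.

Choose a small closed ball $B$ about $p$ such that $\operatorname{tr}_T\nabla^2u>0$ throughout $B$ and $u<0$ on $S\cap B\setminus\{p\}$. Choose a smooth nondecreasing $\psi\ge0$ with $\psi(0)>0$ such that $\psi(u)$ vanishes near $S\cap\partial B$. We can then cut off $\psi(u)\nabla u$ inside $B$ without changing it near $S\cap B$. Stationarity gives
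$$0=\int_{\{x\in B\}}\Big(\psi'(u)\,|\nabla^Tu|^2+\psi(u)\operatorname{tr}_T\nabla^2u\Big)\,dV>0,$$
a contradiction. ∎

**Lemma 3.** *Let $E\supset S$ be open, and let $p\in S$ and $q\in\partial E$ realize $\rho=\operatorname{dist}(S,\partial E)$. If $E$ is a smooth domain near $q$, then $H(q)\le\kappa\rho$.*

*Proof.* Let $\gamma:[0,\rho]\to N^*$ be a shortest geodesic from $q$ to $p$. Given $\varepsilon>0$, push $\partial E$ outward near $q$ by the amount $\frac\varepsilon2\operatorname{dist}(\cdot,q)^2$. The resulting piece of hypersurface $\Sigma$ is disjoint from $E$ and tangent to $\partial E$ at $q$. Its second fundamental form there is $A-\varepsilon\,\mathrm{Id}$.

The hypersurface $\Sigma$ has no focal point on $\gamma$. Indeed, consider normal fields $J$ along $\gamma$ with $J(\rho)=0$. The index form $I(J)$ of $\partial E$ is nonnegative because $\gamma$ is shortest, and that of $\Sigma$ is $I(J)+\varepsilon|J(0)|^2$. A focal point would give a Jacobi field, extended by zero past that point, with $J(0)\ne0$ and $I(J)+\varepsilon|J(0)|^2=0$.

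Thus $(x,t)\mapsto\exp_x(-t\nu)$, $x\in\Sigma$, is a local diffeomorphism along $\{q\}\times[0,\rho]$. It defines $t$ as a smooth function near $p$. For $z\in S$ near $p$,
$$t(z)\ge\operatorname{dist}(z,N^*\setminus E)\ge\rho=t(p).$$

Let $H(t)$ be the mean curvature at $\gamma(t)$ of the hypersurface parallel to $\Sigma$, with normal $-\gamma'$. The Riccati equation gives $H'=|A|^2+\operatorname{Ric}(\gamma',\gamma')\ge-\kappa$. Lemma 2 with $f=-t$ now yields
$$0\ge H(\rho)\ge H(q)-n\varepsilon-\kappa\rho.$$
Let $\varepsilon\to0$. ∎

Call a smooth vector field $X$ on $N^*$ *adapted* to a smooth domain $\Omega$ if $|X|\le1$ everywhere and $X=\nu$ on $\partial\Omega$. Every smooth domain has an adapted field.

**Lemma 4.** *There are a compact smooth domain $K\subset\operatorname{int}N$ with $S\subset\operatorname{int}K$, a field $X$ adapted to $K$, and $\eta_0>0$ such that $\operatorname{div}X\ge\eta_0$ on $N\setminus K$.*

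*Proof.* The open set $\{H>0\}$ meets every component of $\partial N$. Take a Morse function on $\partial N$ and move its finitely many critical points into that set by a diffeomorphism. Call the result $\mu$.

Put $b=|A|^2+\operatorname{Ric}(\nu,\nu)$ and $\chi=e^{\lambda\mu}$. For large $\lambda$,
$$\Delta\chi-|b|\chi=\big(\lambda^2|\nabla\mu|^2+\lambda\Delta\mu-|b|\big)\chi>0\quad\text{on }\{H=0\}.\tag{3}$$

Use Fermi coordinates $(x,s)$, where $x\in\partial N$ and $s$ is inward distance. Put $f=\varepsilon\chi(x)-s$. On the collar $\{0\le s\le\varepsilon\chi\}$ we have $|\nabla f|=1+O(\varepsilon^2)$ in $C^1$, so
$$H_f=H(x)+s\,b(x)+\varepsilon\Delta\chi(x)+O(\varepsilon^2)\ \ge\ H+\varepsilon\big(\Delta\chi-|b|\chi\big)-O(\varepsilon^2).$$
For small $\varepsilon$ this is positive on the whole collar. Near $\{H=0\}$ this follows from (3) and $H\ge0$. Elsewhere $H$ has a positive lower bound.

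The collar is the part of $N$ near $\partial N$ where $f\ge0$. If $S$ met the collar, the maximum of $f$ on their intersection would be a local maximum of $f|_S$, contrary to Lemma 2.

Let $K$ be the closure of the complement of the collar in $N$. Let $X=\nabla f/|\nabla f|$ near the collar, cut off farther away. ∎

## 4. The minimization

Call $\partial E$ a *stable $\eta$-boundary* if $E$ minimizes $P-\eta\operatorname{vol}$ in some neighborhood of each point of $\partial E$, and the regular part of $\partial E$ satisfies (1).

**Proposition 5.** *For each $\eta\in(0,\eta_0)$, the domain $K$ contains a nonempty compact stable $\eta$-boundary of area at most $|\partial N|$.*

*Proof.* Cover $S$ by finitely many open geodesic balls $B_i\subset K$ with smooth boundary, centered on $S$ and of a common radius $r$ with
$$2r<\eta/\kappa.$$
Choose fields $X_i$ adapted to $B_i$. Choose a smooth function $h\ge\eta$ such that

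- $h>\operatorname{div}X_i$ on $B_i$ for each $i$;
- $h=\eta$ wherever $\operatorname{dist}(\cdot,S)\ge2r$.

We take $r$ small enough that the second condition also gives $h=\eta$ outside $K$.

By compactness for sets of finite perimeter, some $E\subset N$ minimizes
$$\mathcal F(E)=P(E)-\int_Eh$$
among all subsets of $N$. The inequality $\mathcal F(E)\le\mathcal F(N)$ gives $P(E)\le|\partial N|$.

*Step 1: $\bigcup B_i\subset E\subset K$ up to null sets.* Let $Y$ be adapted to a smooth domain $\Omega$. The set function $G(F)=P(F)-\int_F\operatorname{div}Y$ is nonnegative, and $G(\Omega)=0$. Submodularity of perimeter gives
$$G(E\cap\Omega)+G(E\cup\Omega)\le G(E).$$
So each term on the left is at most $G(E)$. Equivalently,
$$\mathcal F(E\cap\Omega)\le\mathcal F(E)-\int_{E\setminus\Omega}(\operatorname{div}Y-h),$$
$$\mathcal F(E\cup\Omega)\le\mathcal F(E)-\int_{\Omega\setminus E}(h-\operatorname{div}Y).$$
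Apply the first inequality to $(K,X)$ and the second to $(B_i,X_i)$. The integrands are positive and $E$ is a minimizer, so $E\setminus K$ and $B_i\setminus E$ are null.

Since $K\subset\operatorname{int}N$, (R) applies along all of $\partial E$. We may therefore take $E$ open, with $S\subset E\subset K$. In particular $\partial E\ne\emptyset$.

*Step 2: $h=\eta$ near $\partial E$.* Let $p\in S$ and $q\in\partial E$ realize $\rho=\operatorname{dist}(S,\partial E)>0$. The metric ball $B_\rho(p)$ lies in $E$. It contains a small smooth ball, centered on a shortest geodesic from $p$ to $q$, with $q$ on its boundary.

A tangent cone of $E$ at $q$ thus contains a half-space, and $q$ is regular by (R). Lemma 3 gives
$$\eta\le h(q)=H(q)\le\kappa\rho .$$
Hence $\rho>2r$, so $h=\eta$ on a neighborhood of $\partial E$.

In that neighborhood $E$ minimizes $P-\eta\operatorname{vol}$. Nonnegativity of the second variation is (1). ∎

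## 5. Proof of Theorem 1

We use the following form of Schoen–Simon compactness, proved in Section 6. For $2\le n\le6$, compare [ZZ, Theorem 2.11(iii)].

**Proposition 6.** *Let $g_j\to g$ be smoothly converging metrics on an $(n+1)$-manifold, and let $\eta_j\to0$. Suppose $\partial E_j$ is a stable $\eta_j$-boundary for $g_j$, and that $\partial E_j\to W$ as varifolds.*

*Then $M=\operatorname{spt}W$ is a smooth embedded minimal hypersurface off a closed set $Z$ of dimension at most $n-7$, and $Z=\emptyset$ if $n\le6$. The two-sided double cover*
$$\widetilde M=\{(x,\nu):x\in M\setminus Z,\ \nu\text{ is a unit normal at }x\}$$
*is stable.*

*Proof of Theorem 1.* By (2), (d) implies (c). The implications (c)⇒(b)⇒(a) are immediate.

Suppose (d) fails. Then there are varifolds $V_i$ in $N$ with $|V_i|=1$ and $|\delta V_i|\to0$. They are probability measures on a compact space, so a subsequence converges weakly to some $V$ with $|V|=1$. For every $X$ we have $\delta V(X)=\lim\delta V_i(X)=0$, so $V$ is stationary.

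If a component of $\partial N$ is minimal, then (a) fails and we are done.

Otherwise, apply Proposition 5 with $\eta_j\to0$. The areas are bounded, so a subsequence of the boundaries converges to a varifold $W$ supported in $K\subset\operatorname{int}N$. The monotonicity formula bounds the areas away from zero, so $W\neq0$.

By Proposition 6, $M=\operatorname{spt}W$ is a closed embedded minimal hypersurface with the required regularity. Thus (a) fails. The stable two-sided cover $\widetilde M$ gives the "furthermore" assertion. ∎

## 6. Proof of Proposition 6

Write $\Sigma_j$ for the regular part of $\partial E_j$. The limit $W$ is stationary and integral. By monotonicity, $\partial E_j\to M$ locally in Hausdorff distance.

**Cutoffs** (needed only if $n\ge7$). Monotonicity bounds areas in small balls by $Cr^n$, and the singular sets considered here have zero $\mathcal H^{n-2}$-measure. Cover a compact part of such a set by balls with $\sum r_i^{n-2}$ small, and take the minimum of the usual cutoffs. This gives Lipschitz functions $0\le\zeta_l\le1$ that vanish near it, with $\zeta_l\to1$ almost everywhere and $\int|\nabla\zeta_l|^2\to0$.

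Multiplying by $\zeta_l$ extends the integral inequalities below to test functions that need not vanish near the singular set. It also shows that the final hypersurface $M$ satisfies the first variation formula across $Z$.

### 6.1. Good points

Call $x\in M$ *good* if, in some neighborhood of $x$ and for all large $j$, the boundaries $\partial E_j$ are smooth with uniformly bounded $|A|$. Let $Z$ be the closed set of points of $M$ that are not good.

Near a good point, $\partial E_j$ consists of boundedly many disjoint graphs, which subconverge smoothly to minimal graphs. By the strong maximum principle, any two limit graphs coincide or are disjoint. So $M\setminus Z$ is smooth, embedded and minimal. The convergence there is smooth, with a constant number $\theta\ge1$ of sheets over each component.

Take two copies of $\Sigma_j$, with normals $\nu$ and $-\nu$. Over a precompact open subset of a component of $M\setminus Z$, they form a $\theta$-sheeted covering of $\widetilde M$ for large $j$. Pull back a test function, apply (1), let $j\to\infty$, and divide by $\theta$. This proves that $\widetilde M$ is stable.

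It remains to bound $Z$. If $n=1$, then $|A|=|\eta_j|$ and every point is good. Assume from now on that $n\ge2$.

### 6.2. Flat points are good

**Lemma 7.** *If some tangent cone of $W$ at $x\in M$ is supported in a hyperplane, then $x$ is good.*

*Proof.* For a unit vector $e$, define the *tilt* of a hypersurface by
$$\tau=|e^\top|=\sqrt{1-w^2},\qquad w=\langle\nu,e\rangle.$$
Fix $k=k(n)\in(0,\frac1{4n}]$ such that every minimizing cone with $\tau\le2k$ almost everywhere on its boundary is a half-space. Such a $k$ exists by the compactness statement in (R), since a cone with $\tau\equiv0$ is a half-space.

Choose coordinates centered at $x$ in which $g(x)$ is Euclidean and the hyperplane is $\{x_{n+1}=0\}$. Dilate by a large fixed factor from the sequence that produces the tangent cone, and rescale the metrics accordingly. Let $e$ be the $g_j$-unit field in the direction $\partial_{n+1}$.

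For all large $j$, we then have $|\eta_j|\le1$, the metric $g_j$ is as $C^4$-close to Euclidean on $B_2$ as we wish, and $\int_{\Sigma_j\cap B_1}\tau^2$ is as small as we wish. We work on $\Sigma=\Sigma_j$. The constants in Steps 1 and 2 depend only on $n$.

*Step 1: an integral estimate.* Since $H$ is constant, the Codazzi equation gives
$$\nabla w=Ae^\top+O(1),\qquad\Delta w=-|A|^2w+O(1+|A|).$$
The eigenvalues of a trace-free symmetric $n\times n$ matrix are at most $\sqrt{1-1/n}$ times its norm in absolute value. As $|H|\le1$, on $\{\tau\ge k\}$ we obtain
$$|\nabla\tau|\le\frac{|\nabla w|}{\tau}\le\sqrt{1-\tfrac1n}\,|A|+C.\tag{4}$$

Differentiating $\tau^2=1-w^2$ twice gives $\tau\Delta\tau=-w\Delta w-|\nabla w|^2/\tau^2$. On $\{\tau\ge k\}$, therefore,
$$\tau\big(\Delta\tau+|A|^2\tau\big)=|A|^2-\frac{|\nabla w|^2}{\tau^2}+O(1+|A|)\ge\frac{|A|^2}{n}-C(1+|A|).$$
Let $t\in[k,2k]$. Since $\tau\le1$ and $t\le\frac1{2n}$, it follows that
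$$\Delta\tau+|A|^2(\tau-t)\ge\frac{|A|^2}{4n}-C\qquad\text{on }\{\tau>t\}.$$

Put $u=(\tau-t)_+$. Inserting $u\varphi$ in (1) and integrating by parts gives
$$\int u\varphi^2\big(\Delta\tau+|A|^2u\big)\le\int u^2\big(|\nabla\varphi|^2+C\varphi^2\big).$$
Hence
$$\int(\tau-t)_+|A|^2\varphi^2\le C\int_{\{\tau>t\}}\big(\varphi^2+|\nabla\varphi|^2\big)\qquad\text{for }\varphi\in\operatorname{Lip}_c(B_2).\tag{5}$$

*Step 2: iteration.* Put
$$t_i=(2-2^{-i})k,\qquad r_i=\tfrac12(1+2^{-i}),\qquad D_i=\Sigma\cap B_{r_i}\cap\{\tau>t_i\},\qquad a_i=|D_i|.$$
Apply (5) with $t=t_i$ and a cutoff between $B_{r_{i+1}}$ and $B_{r_i}$. This gives $\int_{D_{i+1}}|A|^2\le C\,8^ia_i$. By Cauchy–Schwarz,
$$\int_{D_{i+1}}(1+|A|)\le C\,3^ia_i.$$

Let $v$ be a product of cutoffs in $\tau$ and in $|x|$, equal to $1$ on $D_{i+2}$ and to $0$ off $D_{i+1}$. By (4), we can arrange $|\nabla v|\le C\,2^i(1+|A|)$. The Euclidean mean curvature of $\Sigma$ is $O(1+|A|)$, so (MS) gives
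$$a_{i+2}^{(n-1)/n}\le C\,6^ia_i .$$

Thus $a_{2i+2}\le C\Lambda^ia_{2i}^{1+\alpha}$, where $\alpha=\frac1{n-1}$ and $\Lambda=\Lambda(n)>1$. Since $a_0\le k^{-2}\int_{\Sigma\cap B_1}\tau^2$, we may assume $Ca_0^\alpha\le\Lambda^{-1/\alpha}$. Induction then gives $a_{2i}\le\Lambda^{-i/\alpha}a_0\to0$. Therefore $\tau\le2k$ on $\Sigma\cap B_{1/2}$.

*Step 3: conclusion.* Tangent cones of $E_j$ at boundary points in $B_{1/2}$ inherit this bound. By the choice of $k$ and (R), all those points are regular.

The tilt bound now shows that each point of $\partial E_j\cap B_{1/4}$ is the center of a graph in $\partial E_j$, of slope at most $1$, over a disc of radius $1/8$. Interior estimates for the prescribed mean curvature equation bound $|A|$ there, uniformly in $j$. ∎

### 6.3. Cones with a large spine are flat

Let $\mathcal C$ be the class of nonzero stationary cones in $\mathbb R^{n+1}$ whose restriction to $B_2$ is a limit as in Proposition 6, with $g$ Euclidean. By a diagonal argument, $\mathcal C$ contains the tangent cones of $W$, and those of its own members, at points of their supports.

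**Lemma 8.** *A cone in $\mathcal C$ whose spine has dimension at least $n-6$ is supported in a hyperplane.*

*Proof.* Otherwise choose a counterexample $\mathbf C$ whose spine $L$ has the largest possible dimension. Write $\mathbf C=\mathbf C_0\times L$, where $\mathbf C_0$ is an $m$-dimensional cone in $\mathbb R^{m+1}$ and $1\le m\le6$. Let $\Sigma_j$ now denote a sequence converging to $\mathbf C$ in $B_2$.

Tangent cones of $\mathbf C$ at a point $y\notin L$ are invariant under $L\oplus\mathbb Ry$. They are therefore flat. By Lemma 7, every point of $\operatorname{spt}\mathbf C\cap B_2$ outside $L$ is good.

*Case $m\ge2$.* By §6.1, the link of $\mathbf C_0$ is a closed embedded minimal hypersurface of $\mathbb S^m$, hence two-sided, and $\mathbf C$ is stable off $L$. Dilating and using wide cutoffs along $L$ shows that $\mathbf C_0$ is stable. By (S), it is flat, a contradiction.

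*Case $m=1$.* Now $\mathbf C_0$ consists of finitely many rays in $\mathbb R^2$. Let $D\subset\mathbb R^2$ and $Q\subset L$ be the closed unit balls.

By (1), the integral of $|A|^2$ over $\Sigma_j\cap(D\times Q)$ is bounded. Fix $\sigma>0$. The part within distance $\sigma$ of $L$ has area at most $C\sigma$ for large $j$, and $|A|\to0$ uniformly on the rest. Applying Cauchy–Schwarz and then letting $\sigma\to0$ gives
$$\int_{\Sigma_j\cap(D\times Q)}|A|\to0.$$
Since the metrics tend smoothly to the Euclidean one, this also holds for the Euclidean second fundamental form. We use Euclidean quantities from here on.

By Sard's theorem and the coarea formula, there are $y_j\in Q$ such that $D\times\{y_j\}$ misses the singular set and meets $\Sigma_j$ transversally, in a compact embedded curve $\Gamma_j$ with
$$\int_{\Gamma_j}|A|\to0.$$
Near $\partial D$, these curves converge smoothly to the rays, with at least one strand for each ray.

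Along any arc component of $\Gamma_j$, the normal $\nu$ has oscillation $o(1)$. At the endpoints, $\nu$ is within $o(1)$ of $\mathbb R^2\times\{0\}$. The unit tangent of the arc is continuous, lies in $\mathbb R^2$, and is perpendicular to $\nu$. So it too has oscillation $o(1)$.

For large $j$, an arc that enters $D$ along one ray must therefore leave along the opposite ray. The rays thus come in opposite pairs, each joined by an arc. Arcs joining two different pairs would have interlaced endpoints on $\partial D$ and would intersect. This is impossible because $\Gamma_j$ is embedded. Hence there is only one pair, and $\mathbf C$ is flat, a contradiction. ∎

By Lemmas 7 and 8, every tangent cone at a point of $Z$ has spine of dimension at most $n-7$. Thus $Z$ is empty if $n\le6$, and otherwise $\dim Z\le n-7$ by (A). This proves Proposition 6 and completes the proof of Theorem 1. ∎
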